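\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\sT}{{}^{\ast}T}
\newcommand{\sw}{{}^{\ast}\omega}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\Large\bf General solution of the bilinear identities\\
for the Grassmann-odd tensor aggregate\\ of a relativistic spinning particle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} Markov and Markova found a particular solution of the bilinear identities for a Grassmann-odd aggregate $(S,V_\mu,\sT_{\mu\nu},A_\mu,P)$. Here all solutions are described in which at least one component has a nonzero part linear in the Grassmann generators. Each is a product of two spinors plus a term that is divisible by the product of the independent components and obeys a linear equation. The solutions whose components vanish together with the independent ones form four explicit families for Majorana spinors and eight for Dirac spinors. The Majorana solution of maximal rank contains a tetrad and four odd functions. The known solution contains two, and the spin tensor is shown to vanish on it. In the Dirac case, which had remained open, the matrix variables are expressed through the scalar and pseudoscalar matrices, a tetrad and one angle. The complete system of identities with derivatives is integrated. It is also proved that no finite list of parametric formulas gives all the remaining solutions, although every solution factorizes over an extension of the Grassmann algebra.

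\section{Introduction}

In two works \cite{I,II}, called Paper I and Paper II below, Markov and Markova compared two Lagrangian descriptions of the spin of a color particle in external gauge and fermion fields. One description uses a commuting spinor $\psi$, and the other uses anticommuting tensors. Their mapping extends the relation $\xi_\mu\sim\bar\theta\gamma_\mu\psi$ of Sorokin {\it et al.} \cite{stvz} and is based on the expansion
\begin{equation}
\hbar^{1/2}\bar\theta_b\psi_a=\frac14\Bigl\{-iS+V_\mu\gamma^\mu-\frac i2\,\sT_{\mu\nu}\sigma^{\mu\nu}\gamma_5+iA_\mu\gamma^\mu\gamma_5+P\gamma_5\Bigr\}_{ab},
\label{exp}
\end{equation}
where $\theta$ is an anticommuting spinor. We quote formulas of the two papers with the prefixes I and II. The interaction with a fermion field, Eq.\,(II.1.1), is proportional to $\bar\theta\theta$. The interaction with a gauge field contains the spin tensor, which for Majorana spinors is given by (I.2.15):
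\begin{equation}
\hbar\,(\bar\theta\theta)(\bar\psi\sigma_{\mu\nu}\psi)=-2i\,(A_\mu A_\nu+S\,T_{\mu\nu}).
\label{spin}
\end{equation}

The sixteen odd components obey the bilinear identities (I.C.1)--(I.C.15). The main result of Paper II is the following solution in terms of $S$, $P$ and an orthonormal tetrad $h^{(s)}_\mu$:
\begin{equation}
V_\mu=Sh^{(1)}_\mu-Ph^{(2)}_\mu,\qquad A_\mu=Ph^{(1)}_\mu+Sh^{(2)}_\mu,\qquad
\sT_{\mu\nu}=\sw_{\mu\nu}S-\omega_{\mu\nu}P.
\label{old}
\end{equation}
Here $\omega=h^{(0)}\wedge h^{(3)}$, $\sw=h^{(1)}\wedge h^{(2)}$ and $(x\wedge y)_{\mu\nu}=x_\mu y_\nu-x_\nu y_\mu$. Three problems remained. An attempt to construct a second solution failed for a reason that was left unexplained. Of the identities with derivatives, only four scalar and pseudoscalar ones were examined. Finally, the system for the $2\times2$ matrix variables that describe Dirac spinors was not solved.

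For commuting tensors the corresponding problem is settled by the inverse theorem of Zhelnorovich \cite{zh}, Takahashi \cite{tak} and Crawford \cite{cr}; see \cite{dale,bueno} for later work. Quadratic relations between products of even and odd quantities also occur in the super Segre embedding \cite{lpw,flln}. In these settings one recovers the factors by dividing by a nonzero even component. An odd aggregate has no invertible component, so this method does not apply. We know of no solution of the odd system in tensor form beyond (\ref{old}).

A product of two spinors satisfies the identities by construction. Our subject is the converse question. We show that the converse is true when the number of independent components is maximal, and we find the additional term that appears when this number is smaller but nonzero. This settles the three problems above. The extension also matters for the mapping itself: both the spin tensor (\ref{spin}) and the factor $\bar\theta\theta$ turn out to vanish on (\ref{old}), whereas they do not vanish on the general solution.

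The paper is arranged in the following way. In Section 2 the identities are written as one matrix equation, which is solved in Section 3. Section 4 gives the tetrad form of the result for Majorana spinors, and Section 5 answers the question of the second solution. The identities with derivatives are integrated in Section 6. Section 7 deals with Dirac spinors. Section 8 concerns the solutions that lie outside the explicit families. The spinor algebra is collected in the Appendix.

\section{Matrix form of the bilinear identities}

All quantities take values in a real Grassmann algebra $\Lambda$ with an arbitrary finite number $L$ of generators, or in its complexification. Complex conjugation acts on the numerical coefficients only.\footnote{If conjugation is taken to reverse the order of factors, multiply each generator by $e^{i\pi/4}$. Our even elements then become real in that sense, and our odd elements become real up to the common factor $e^{i\pi/4}$. The identities are homogeneous, so the two conventions give the same solutions.}

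We use the Majorana representation $\gamma_\mu=i\Gamma_\mu$, $\gamma_5=iJ$, with the real matrices $\Gamma_\mu$ and $J$ of the Appendix. As in Paper I, $\sigma_{\mu\nu}=[\gamma_\mu,\gamma_\nu]/2i$. Let $X$ be the right-hand side of (\ref{exp}) multiplied by $i$. With $\Gamma_{\mu\nu}=\frac12[\Gamma_\mu,\Gamma_\nu]$ we have
\begin{equation}
\begin{aligned}
S&=\Sp X, & V_\mu&=\Sp(\Gamma_\mu X), & T_{\mu\nu}&=\Sp(\Gamma_{\mu\nu}X),\\
P&=\Sp(JX), & A_\mu&=\Sp(J\Gamma_\mu X), & \sT_{\mu\nu}&=-\Sp(J\Gamma_{\mu\nu}X).
\end{aligned}
\label{traces}
\end{equation}
Thus real odd aggregates correspond one-to-one to real odd $4\times4$ matrices. Equation (\ref{exp}) itself says that $X=\psi\chi$, where $\chi=i\hbar^{1/2}\bar\theta$ is an odd row. From now on we do {\it not} assume this factorization.

The system (I.C.1)--(I.C.15) consists of the crossed contractions of two copies of the expansion,
\[
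\Sp(XM)\,\Sp(XM')=\Sp(XMXM'),
\]
where $M$ and $M'$ run over the sixteen basis matrices. Both sides change sign under $M\leftrightarrow M'$, so the fifteen unordered pairs of tensor types exhaust these equations. By completeness of the basis the system is equivalent to
\begin{equation}
X_{ab}X_{cd}=X_{cb}X_{ad}.
\label{main}
\end{equation}
For Dirac spinors Paper II introduces four real aggregates $X^{ij}$, $i,j=1,2$. Its complete system, of which (II.6.12) are the first two equations, is obtained by the same contractions. It is (\ref{main}) for the $8\times8$ matrix with blocks $X^{ij}$. We therefore study (\ref{main}) for an odd $m\times n$ matrix with arbitrary $m,n\ge2$.

For two odd rows we put
\[
\langle x,x'\rangle_{bd}=x_bx'_d+x_dx'_b=-\langle x',x\rangle_{bd}.
\]
Equation (\ref{main}) then states that $\langle X_a,X_c\rangle=0$ for any two rows of $X$.

The {\it body} and the {\it linear part} of an element of $\Lambda$ are its terms of degree zero and one in the generators. An even element is invertible exactly when its body is nonzero. We call odd elements $\zeta_1,\dots,\zeta_s$ {\it independent} if their linear parts are linearly independent. Such elements can be included in a set of free generators of $\Lambda$. Expanding in these generators, one finds
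\begin{equation}
\zeta_1y=\dots=\zeta_sy=0\quad\Longleftrightarrow\quad y\in\zeta_1\cdots\zeta_s\,\Lambda .
\label{ann}
\end{equation}

The {\it rank} $r$ of an aggregate is the largest number of its independent components. We call an aggregate of rank $r\ge1$ {\it regular} if all its components lie in the ideal $I$ generated by $r$ independent ones, that is, if they vanish together with these. The choice of the $r$ components does not matter: any other choice generates an ideal contained in $I$ and of the same dimension $2^L-2^{L-r}$. For independent $S$ and $P$, the solution (\ref{old}) is regular and has rank two.

\section{Solving the algebraic equations. The case of arbitrary nonzero rank}

We begin with a substitute for division. Let $\chi$ be an odd row whose entries $\chi_1,\dots,\chi_s$, $s\ge1$, are independent. Nothing is assumed about its other entries. Put $\Theta=\chi_1\cdots\chi_s$ and define the linear space
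\begin{equation}
K(\chi)=\bigl\{\,\text{odd rows } y:\ \ y_b\in\Theta\Lambda\ \text{for all } b,\quad \langle\chi,y\rangle=0\,\bigr\}.
\label{K}
\end{equation}
We shall show that every odd row $x$ with $\langle\chi,x\rangle=0$ can be written as
\begin{equation}
x=\lambda\chi+y,\qquad \lambda\ \text{even},\qquad y\in K(\chi),\qquad y_1=\dots=y_s=0 .
\label{div}
\end{equation}
For $s=n$ this is a case of the known exactness of the Cartan complex of an exterior algebra \cite{ahh}. We need it for all $s$.

Since $\langle\chi,\chi\rangle=0$, we are free to subtract even multiples of $\chi$ from $x$. Suppose that $x_1=\dots=x_j=0$ has been achieved, where $0\le j\le s$. The equations $\langle\chi,x\rangle_{id}=0$ with $i\le j$ become $\chi_ix_d=0$. By (\ref{ann}), every $x_d$ is then divisible by $\chi_1\cdots\chi_j$. If $j=s$, we have reached (\ref{div}). If $j<s$, the diagonal equation $\chi_{j+1}x_{j+1}=0$ gives in addition
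\[
x_{j+1}=\lambda'\chi_{j+1},\qquad \lambda'\in\chi_1\cdots\chi_j\Lambda,\qquad \lambda'\ \text{even}.
\]
Subtracting $\lambda'\chi$ removes $x_{j+1}$. It does not change the first $j$ entries, because $\lambda'\chi_i=0$ for $i\le j$. Induction on $j$ proves (\ref{div}).

Next, $\Theta^2=0$ implies that for even $\lambda,\lambda'$ and $y,y'\in K(\chi)$
\begin{equation}
\langle\lambda\chi+y,\ \lambda'\chi+y'\rangle=\lambda\langle\chi,y'\rangle-\lambda'\langle\chi,y\rangle=0 .
\label{iso}
\end{equation}

Now let $X$ be a solution of (\ref{main}) of rank $r\ge1$. Choose a row that has an entry with nonzero linear part, and let $s$ be the largest number of independent entries in this row. After renumbering, it is the first row, which we denote by $\chi$, and $\chi_1,\dots,\chi_s$ are independent. By (\ref{div}), each row of $X$ has the form $X_a=\psi_a\chi+Y_a$ with $Y_a\in K(\chi)$. The entries of $Y_a$ are multiples of $\chi_1$. Hence the linear parts of all $X_{ab}$ lie in the span of those of $\chi_1,\dots,\chi_s$, so that $s=r$. Conversely, any matrix with rows of this form satisfies (\ref{main}) by (\ref{iso}). We have obtained the principal result.

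\medskip\noindent
{\it The rank of a solution of (\ref{main}) does not exceed $n$. Up to a renumbering of rows and columns, the solutions of rank $r\ge1$ are exactly the matrices
\begin{equation}
X_{ab}=\psi_a\chi_b+Y_{ab},\qquad Y_{ab}\in\chi_1\cdots\chi_r\,\Lambda,
\label{gen}
\end{equation}
with the following data. The column $\psi$ is even and $\psi_1=1$. The row $\chi$ is odd of rank $r$, with $\chi_1,\dots,\chi_r$ independent. The odd matrix $Y$ vanishes in its first row and first $r$ columns, and it satisfies the linear equation
\begin{equation}
\chi_bY_{ad}+\chi_dY_{ab}=0,\qquad b,d>r .
\label{lin}
\end{equation}
In particular, every solution of the maximal rank $n$ is a product $\psi\chi$.}
\medskip

The solution is regular exactly when all $\chi_b$ lie in $I=(\chi_1,\dots,\chi_r)$. In that case $\Theta\chi=0$, and (\ref{lin}) holds identically. If we drop the normalization of $\psi$ and $Y$, the result takes the following form.

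\medskip\noindent
{\it The regular solutions form $n$ families, one for each rank $r=1,\dots,n$. They are all given by
\begin{equation}
X_{ab}=\psi_a\sum_{i=1}^r c_{bi}\,\zeta_i+\zeta_1\cdots\zeta_r\,N_{ab}.
\label{reg}
\end{equation}
Here $\psi_a$ and $c_{bi}$ are even, the $\zeta_i$ are odd, and $N_{ab}$ has the parity of $r+1$. The matrix (\ref{reg}) satisfies (\ref{main}) for all values of these parameters.}
\medskip

The second term cannot in general be absorbed in the first. Indeed, in the normalized form (\ref{gen}) the row $\chi$ is the first row of $X$. The equalities $\psi_a\chi_b=X_{ab}$, $b\le r$, fix $\psi_a$ modulo $\Theta\Lambda$. For a regular solution they therefore fix $\psi\chi$ and $Y$ uniquely. If $X=\psi'\chi'$ with $\psi'$ even and $\chi'$ odd, then $\chi=\psi'_1\chi'$ has a nonzero linear part, so $\psi'_1$ is invertible. Then $X=(\psi'/\psi'_1)\chi$, and uniqueness gives $Y=0$.

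Thus {\it a regular solution is a product of two spinors if and only if $Y=0$.} When $L\ge n$, the inverse theorem holds at rank $n$ and fails at every rank $1\le r<n$. The simplest example of the failure is the aggregate in which $S$ is a generator of $\Lambda$ and all other components vanish.

\section{The case of Majorana spinors. Complex tensor quantities}

To return to tensors we use the complex variables $D$ and $Z_\mu$ of Paper II, together with one more:
\[
D=S+iP,\qquad Z_\mu=V_\mu+iA_\mu,\qquad W_{\mu\nu}=T_{\mu\nu}-i\,\sT_{\mu\nu}.
\]
By a tetrad we always mean a proper orthochronous one with even components. It defines the null vectors
\[
k=h^{(0)}-h^{(3)},\qquad l=h^{(0)}+h^{(3)},\qquad \alpha=h^{(1)}+ih^{(2)},
\]
whose only nonzero scalar products are $k\cdot l=2$ and $\alpha\cdot\bar\alpha=-2$.

Consider first a product $X=\psi\chi$. In the Appendix, $\psi$ is represented by an even complex row $u$ and $\chi$ by an odd complex column $v$, each with two components. Formulas (\ref{traces}), (\ref{rep}) and (\ref{pair}) give
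\begin{equation}
D=uv,\qquad Z_\mu=\bar u\,\Sigma_\mu v,\qquad W_{\mu\nu}=\tfrac12\,u\,(\bar\Sigma_\nu\Sigma_\mu-\bar\Sigma_\mu\Sigma_\nu)\,v .
\label{uv}
\end{equation}
If $\psi$ has a nonzero body, one component of $u$ is invertible. Then $u$ is the first row of an even matrix $U$ with $\det U=1$. Such a matrix determines a tetrad, and every tetrad is obtained in this way (see the Appendix). The correspondence is
\begin{equation}
H_\mu\equiv\bar U\Sigma_\mu U^{-1}=\begin{pmatrix}\alpha_\mu&k_\mu\\-l_\mu&-\bar\alpha_\mu\end{pmatrix}.
\label{H}
\end{equation}
Using $k\wedge l=2\omega$ and $\alpha\wedge\bar\alpha=-2i\,\sw$, we also find
\begin{equation}
\Omega_{\mu\nu}\equiv\tfrac12(\bar H_\nu H_\mu-\bar H_\mu H_\nu)=
\begin{pmatrix}\omega-i\,\sw&k\wedge\bar\alpha\\ l\wedge\alpha&-\omega+i\,\sw\end{pmatrix}_{\mu\nu}.
\label{Om}
\end{equation}
Define two further odd functions $S'$ and $P'$ by
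\[
Uv=\begin{pmatrix}D\\D'\end{pmatrix},\qquad D'=S'+iP'.
\]
According to (\ref{uv}), $Z_\mu$ and $W_{\mu\nu}$ are the upper components of $H_\mu Uv$ and $\Omega_{\mu\nu}Uv$:
\begin{equation}
Z_\mu=\alpha_\mu D+k_\mu D',\qquad W=(\omega-i\,\sw)D+(k\wedge\bar\alpha)D' .
\label{cplx}
\end{equation}
In real form this reads
\begin{equation}
\begin{split}
V_\mu&=Sh^{(1)}_\mu-Ph^{(2)}_\mu+S'k_\mu,\\
A_\mu&=Ph^{(1)}_\mu+Sh^{(2)}_\mu+P'k_\mu,\\
T&=\omega S+\sw P+S'\,k\wedge h^{(1)}+P'\,k\wedge h^{(2)},\\
\sT&=\sw S-\omega P+S'\,k\wedge h^{(2)}-P'\,k\wedge h^{(1)} .
\end{split}
\label{new}
\end{equation}
These steps can be reversed, since $U$, $D$ and $D'$ determine $u$ and $v$. Together with Section 3 they give the following result.

\medskip\noindent
{\it The functions (\ref{new}) satisfy the complete system (I.C.1)--(I.C.15) for any tetrad and any odd $S,P,S',P'$. Every solution of rank four has this form. Every solution of rank $r=1,2,3$ is the sum of (\ref{new}) and the aggregate of the matrix $Y$ in (\ref{gen}). In the regular case $S,P,S',P'$ lie in an ideal $(\zeta_1,\dots,\zeta_r)$, and the added term is an arbitrary odd aggregate divisible by $\zeta_1\cdots\zeta_r$.}
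\medskip

The solution (\ref{old}) is the special case $S'=P'=0$, $Y=0$. As a check of the conventions, (\ref{new}) gives
\[
\sT^{\mu\nu}V_\nu=SP\,h^{(1)\mu}-(SP'+2PS')\,k^\mu=-SA^\mu-2PV^\mu,
\]
which is the second equation of (II.3.1).

Let us now evaluate the quantities that enter the Lagrangians. From (\ref{new}) we have
\[
A_\mu A_\nu=\bigl(-SP\,\sw-PP'\,k\wedge h^{(1)}-SP'\,k\wedge h^{(2)}\bigr)_{\mu\nu}.
\]
The components of $v$ anticommute, so $DD'=(\det U)\,v_1v_2=v_1v_2$. Adding $ST_{\mu\nu}$ to the last formula, and using (\ref{thth}), we obtain
\begin{equation}
A_\mu A_\nu+ST_{\mu\nu}=\Delta\,(k\wedge h^{(1)})_{\mu\nu},\qquad
\hbar\,\bar\theta\theta=-2i\Delta,\qquad
\Delta\equiv\re(DD')=SS'-PP'.
\label{Delta}
\end{equation}
For an aggregate of nonzero rank, any other factorization multiplies $\chi$ by an invertible even factor, as we saw at the end of Section 3. Hence the vanishing of $\bar\theta\theta$ does not depend on the factorization.

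It follows that {\it on the solution (\ref{old}) the spin tensor vanishes identically, and so does the fermion interaction (II.1.1) for any pair of spinors producing this solution with nonzero rank.} The two new functions are thus necessary for a nontrivial mapping. For example, Paper I reduces (\ref{spin}) to the pseudoclassical form $-2i\xi_\mu\xi_\nu$ by setting $S=0$ and $A_\mu=\pm\xi_\mu$. With (\ref{old}) this forces $\xi_\mu\xi_\nu=0$. With (\ref{new}) it gives $\xi_\mu\xi_\nu=-PP'(k\wedge h^{(1)})_{\mu\nu}$.

\section{The question of the second solution}

Paper II seeks solutions in which all components are expressed through two independent functions $S$ and $P$. In our terms these are the regular solutions with $I=(S,P)$, and we can now list them all.

By (\ref{ann}), $\Theta\Lambda$ is the annihilator of $I$, so $\Theta\Lambda=SP\Lambda$. Modulo this ideal the aggregate is given by (\ref{cplx}) with $D'\in I$. Thus $D'=CD+B\bar D$ with even complex $B$ and $C$. Subtracting $C$ times the first row of $U$ from the second row preserves $u$ and $\det U$, and it removes the term $CD$. Hence {\it the regular solutions with $I=(S,P)$ are exactly}
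\begin{equation}
\begin{split}
Z_\mu&=\alpha_\mu D+B\,k_\mu\bar D+SP\,z_\mu,\\
W&=(\omega-i\,\sw)D+B\,(k\wedge\bar\alpha)\bar D+SP\,(t-i\,{}^{\ast}t).
\end{split}
\label{second}
\end{equation}
Here $B$ is any even complex scalar, $z_\mu$ is any odd complex vector, and $t_{\mu\nu}$ is any odd real antisymmetric tensor. All these aggregates are solutions by (\ref{reg}).

A second solution containing $\bar D$ therefore exists. The coefficient of $\bar D$ in $Z_\mu$ is a null vector, and it is accompanied by a term with $\bar D$ in $W$. The ansatz (II.3.2) for $T_{\mu\nu}$ makes $W$ proportional to $D$ and so excludes this term. Since $D\bar D=-2iSP$, the spin tensor of (\ref{second}) is given by (\ref{Delta}) with $\Delta=2SP\im B$.

On the other hand, the form $Z_\mu=\beta_\mu\bar D$ tried in Section 5 of Paper II is impossible for independent $S$ and $P$, {\it whatever the tensor $T_{\mu\nu}$ may be.} Any solution with independent $S$ and $P$ has $r\ge2$, so $Y$ has no linear part. By (\ref{cplx}), $\bar\alpha\cdot Z$ then has the same linear part as $-2D$. This cannot be the linear part of a multiple of $\bar D$.

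\section{Solving the equations with derivatives}

Let the aggregate depend smoothly on the evolution parameter $\tau$. The identities with derivatives are the crossed contractions $\Sp(\dot XM)\Sp(XM')=\Sp(XM\dot XM')$. For $M,M'\in\{1,J\}$ their sums and differences are the four equations (II.3.11)--(II.3.14). We consider the complete system, which is
\begin{equation}
X_{ab}\dot X_{cd}=\dot X_{cb}X_{ad},\qquad\text{that is,}\qquad\langle X_a,\dot X_c\rangle=0 .
\label{der}
\end{equation}

Suppose that $X(\tau)$ satisfies (\ref{main}) and (\ref{der}) and has rank $r\ge1$ at $\tau_0$. Renumber as in Section 3, let $x(\tau)$ be the first row, and put $\chi=x(\tau_0)$. The entries $x_1,\dots,x_r$ remain independent near $\tau_0$. Since $\langle x,\dot x\rangle=0$, formula (\ref{div}) gives
\[
\dot x=\nu x+z,\qquad z\in K(x),\qquad z_1=\dots=z_r=0 .
\]
The even function $\nu$ can be chosen smooth. Indeed, it solves the linear system $\nu x_b=\dot x_b$, $b\le r$, whose kernel has constant dimension by (\ref{ann}). Integration yields
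\[
x=g\,(\chi+y),\qquad g=\exp\int_{\tau_0}^\tau\nu\,d\tau',\qquad y=\int_{\tau_0}^\tau g^{-1}z\,d\tau' .
\]
In particular $x_b=g\chi_b$ for $b\le r$, so the ideal $x_1\cdots x_r\Lambda=\Theta\Lambda$ does not depend on $\tau$. It contains the entries of $z$ and hence those of $y$. From $\Theta^2=0$ we now get $K(x(\tau))=K(\chi)$, and therefore $y\in K(\chi)$.

Applying (\ref{div}) to the other rows, we see that every row of $X(\tau)$ lies in the fixed vector space of rows $\lambda\chi+y'$, with $\lambda$ even and $y'\in K(\chi)$. Conversely, if the rows of $X(\tau)$ lie in this space, so do their derivatives. Both (\ref{main}) and (\ref{der}) then follow from (\ref{iso}).

\medskip\noindent
{\it Near a point of nonzero rank, the general solution of the joint system (\ref{main}), (\ref{der}) is
\begin{equation}
X(\tau)=\psi(\tau)\,\chi+Y(\tau),
\label{dersol}
\end{equation}
where the row $\chi$ is constant, $\psi(\tau)$ is arbitrary and the rows of $Y(\tau)$ lie in $K(\chi)$.}
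\medskip

The identities with derivatives thus say precisely that the spinor $\theta$ can be chosen constant.

Let us express this in terms of the tetrad. For $X=\psi\chi$, with $\psi$ of nonzero body and both factors depending on $\tau$, equation (\ref{der}) reduces to $\langle\chi,\dot\chi\rangle=0$. This condition is preserved if the same invertible even linear transformation is applied to both rows. We may therefore replace the rows by the real and imaginary parts of
\[
Uv=\begin{pmatrix}D\\D'\end{pmatrix}\qquad\text{and}\qquad
U\dot v=\Bigl(\frac d{d\tau}-w\Bigr)\begin{pmatrix}D\\D'\end{pmatrix}.
\]
As shown in the Appendix,
\begin{equation}
w\equiv\dot UU^{-1}=\frac12\begin{pmatrix}
i\,h^{(1)}\!\cdot\dot h^{(2)}-h^{(0)}\!\cdot\dot h^{(3)}&-k\cdot\dot{\bar\alpha}\\[1mm]
-l\cdot\dot\alpha&h^{(0)}\!\cdot\dot h^{(3)}-i\,h^{(1)}\!\cdot\dot h^{(2)}\end{pmatrix}.
\label{w}
\end{equation}
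At rank four, (\ref{div}) shows that the whole system (\ref{der}) is equivalent to the linear equation
\begin{equation}
\frac d{d\tau}\begin{pmatrix}D\\D'\end{pmatrix}=(\nu+w)\begin{pmatrix}D\\D'\end{pmatrix}
\label{transport}
\end{equation}
with some real even function $\nu(\tau)$. The motion of the tetrad is not restricted at all.

For the solution (\ref{old}) with independent $S$ and $P$ we have $D'=0$, and we use (\ref{div}) with $s=2$. It requires $\dot D-w_{11}D$ to be a real even multiple of $D$, and $w_{21}D$ to be divisible by $SP$. These conditions are also sufficient. By (\ref{ann}), and after absorbing $\re w_{11}$ in $\nu$, they become
\begin{equation}
\dot D=\Bigl(\nu+\frac i2\,h^{(1)}\!\cdot\dot h^{(2)}\Bigr)D,\qquad SP\,(l\cdot\dot\alpha)=0 .
\label{oldder}
\end{equation}
The first condition reproduces (II.3.16), (II.3.20) and (II.3.21). The second does not appear in the scalar identities, and it is a real restriction. For the Frenet tetrad (II.7.1) one has $l\cdot\dot\alpha=\rho^{-1}-i\kappa^{-1}\ne0$, where $\rho^{-1}$ and $\kappa^{-1}$ are the first and third curvatures. Under the complete system (\ref{der}), that tetrad is thus admissible in (\ref{new}) but not in (\ref{old}).

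\section{The case of Dirac spinors}

Here $m=n=8$, and Section 3 gives all solutions of nonzero rank, with eight regular families. We shall bring the result to the form sought in Paper II. Its variables $\mathcal S=(S^{ij})$, $\mathcal V_\mu=(V^{ij}_\mu),\dots$ are real odd $2\times2$ matrices, and we put
\[
\mathcal D=\mathcal S+i\mathcal P,\qquad\mathcal Z_\mu=\mathcal V_\mu+i\mathcal A_\mu,\qquad
\mathcal W_{\mu\nu}=\mathcal T_{\mu\nu}-i\,{}^{\ast}\mathcal T_{\mu\nu}.
\]
For a product $X^{ij}=\psi^{(i)}\chi^{(j)}$, let $\mathsf u$ be the $2\times2$ matrix with rows $u^{(i)}$ and $\mathsf v$ the matrix with columns $v^{(j)}$. Equations (\ref{uv}) become
\begin{equation}
\mathcal D=\mathsf u\mathsf v,\qquad\mathcal Z_\mu=\bar{\mathsf u}\,\Sigma_\mu\mathsf v,\qquad
\mathcal W_{\mu\nu}=\tfrac12\,\mathsf u\,(\bar\Sigma_\nu\Sigma_\mu-\bar\Sigma_\mu\Sigma_\nu)\,\mathsf v .
\label{UV}
\end{equation}

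Take any solution in which the eight entries of $\mathcal S$ and $\mathcal P$ are independent. Its rank is maximal, so it is a product and has the form (\ref{UV}). The body of $\mathsf u$ is invertible. Otherwise a nontrivial complex combination of the two rows of $\mathcal D$ would have no linear part, contrary to independence.

We can therefore write $\mathsf u=c\,U$ with $c^2=\det\mathsf u$ and $\det U=1$. Define a real even angle $\varphi$ by $e^{i\varphi}=\bar c/c$. Substituting $\mathsf v=\mathsf u^{-1}\mathcal D$ into (\ref{UV}) and using (\ref{H}) and (\ref{Om}), we obtain
\begin{equation}
\begin{split}
\mathcal V_\mu+i\mathcal A_\mu&=e^{i\varphi}\begin{pmatrix}\alpha_\mu&k_\mu\\-l_\mu&-\bar\alpha_\mu\end{pmatrix}(\mathcal S+i\mathcal P),\\[1mm]
\mathcal T_{\mu\nu}-i\,{}^{\ast}\mathcal T_{\mu\nu}&=
\begin{pmatrix}\omega-i\,\sw&k\wedge\bar\alpha\\ l\wedge\alpha&-\omega+i\,\sw\end{pmatrix}_{\mu\nu}(\mathcal S+i\mathcal P).
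\end{split}
\label{dirac}
\end{equation}
Conversely, (\ref{dirac}) is of the form (\ref{UV}) with $\mathsf u=e^{-i\varphi/2}U$ and $\mathsf v=\mathsf u^{-1}\mathcal D$.

\medskip\noindent
{\it The matrices (\ref{dirac}) satisfy the complete Dirac system for any odd $\mathcal S$ and $\mathcal P$, any tetrad and any real even $\varphi$. Every solution in which the entries of $\mathcal S$ and $\mathcal P$ are independent has this form.}
\medskip

These are the relations between the matrix variables that the Conclusion of Paper II leaves open. They express the other 56 odd components through eight odd and seven even quantities. At rank eight, (\ref{der}) is equivalent to $\dot{\mathsf v}=\nu\mathsf v$ with a real even $\nu$, again by (\ref{div}). With $\mathsf u=e^{-i\varphi/2}U$ this reads
\begin{equation}
\dot{\mathcal D}=\Bigl(\nu-\frac i2\,\dot\varphi+w\Bigr)\mathcal D .
\end{equation}

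The Dirac aggregate can also carry five independent pseudoclassical variables $(\xi_\mu,\xi_5)$. For Majorana spinors even the four components $A_\mu$ are never independent: independence would require rank four, and then (\ref{new}) gives $k\cdot A=0$. In the Dirac case, (\ref{dirac}) gives
\[
\operatorname{tr}\mathcal A_\mu=h^{(1)}_\mu\im\bigl[e^{i\varphi}(D^{11}\!-D^{22})\bigr]+h^{(2)}_\mu\re\bigl[e^{i\varphi}(D^{11}\!+D^{22})\bigr]
+k_\mu\im\bigl[e^{i\varphi}D^{21}\bigr]-l_\mu\im\bigl[e^{i\varphi}D^{12}\bigr],
\]
while $\operatorname{tr}\mathcal P=\im(D^{11}+D^{22})$. Hence, for independent entries of $\mathcal S$ and $\mathcal P$, the five quantities $\xi_\mu=\operatorname{tr}\mathcal A_\mu$ and $\xi_5=\operatorname{tr}\mathcal P$ are independent exactly when $\cos\varphi$ has a nonzero body.

\section{Irregular solutions and the inverse theorem}

Two classes of solutions are not exhausted by the explicit formulas (\ref{reg}). The first consists of the irregular solutions of nonzero rank, for which (\ref{lin}) still has to be solved. The second consists of the solutions of rank zero. We first show that no finite enlargement of the list (\ref{reg}) can cover even the first class.

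By a {\it parametric formula with $q$ odd parameters} we mean an odd matrix $\Phi(t,\zeta)$ that satisfies (\ref{main}) identically. Its entries are polynomials in odd variables $\zeta_1,\dots,\zeta_q$, whose coefficients are formal power series in finitely many even variables $t$. It produces solutions when odd elements of $\Lambda$ are substituted for the $\zeta_i$ and nilpotent even elements for the $t$. A formula that is smooth in free even parameters, such as the angles of a tetrad, takes this form after Taylor expansion about the bodies of the parameters.

Fix $p\ge1$, let $\Lambda$ have generators $\eta_0,\eta_1,\dots,\eta_{2p+1}$, and put
\[
\varpi=\eta_1\eta_2\cdots\eta_{2p+1},\qquad\varrho=\eta_1\eta_2+\eta_3\eta_4+\dots+\eta_{2p-1}\eta_{2p}.
\]
Consider the matrix whose only nonzero entries are
\begin{equation}
X_{11}=\eta_0,\qquad X_{12}=\varpi,\qquad X_{22}=\eta_0\varrho .
\label{wild}
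\end{equation}
Since $\varpi\varrho=0$, it is a solution of rank one by (\ref{gen}) and (\ref{lin}). Suppose that it is obtained by a substitution $f$ from a formula $\Phi$ with $q\le2p$.

The element $f(\Phi_{11})$ has a nonzero linear part. So the coefficient of some $\zeta_i$ in $\Phi_{11}$ is an invertible power series, and after a change of the odd variables we may assume $\Phi_{11}=\zeta_1$. The equation $\Phi_{11}\Phi_{21}=0$ gives $\Phi_{21}=\lambda\zeta_1$ with $\lambda$ even. The equation $\Phi_{11}\Phi_{22}+\Phi_{12}\Phi_{21}=0$ then gives
\begin{equation}
\Phi_{22}=\lambda\Phi_{12}+\zeta_1R,
\label{R}
\end{equation}
where $R$ is even and does not contain $\zeta_1$. Finally, $\Phi_{12}\Phi_{22}=0$ gives $\Phi_{12}\zeta_1R=0$.

The factor $\Phi_{12}\zeta_1$ is nonzero, because its image is $\varpi\eta_0$. The ring of power series has no zero divisors. Comparing the terms of lowest degree in $\zeta$, we conclude that $R$ has no term of degree zero. Then $R^p$ has degree at least $2p$ in at most $2p-1$ odd variables, so $R^p=0$.

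Now apply $f$ to (\ref{R}) and differentiate with respect to $\eta_0$. This shows that $\varrho-f(R)$ belongs to the ideal $(\eta_0,\varpi)$. Hence $\varrho^p=p!\,\eta_1\cdots\eta_{2p}$ belongs to this ideal, which is false.

\medskip\noindent
{\it Any parametric formula producing (\ref{wild}) has more than $2p$ odd parameters. Consequently, no finite list of parametric formulas gives all solutions for all $L$, even at rank one.}
\medskip

There is nevertheless a form of the inverse theorem that needs no assumption on the rank. Its proof is the standard Reynolds operator argument of invariant theory (see, for example, \cite{hr}), applied to the rescaling $\psi\to\lambda\psi$, $\chi\to\lambda^{-1}\chi$.

Let $X$ be any solution. Adjoin to $\Lambda$ new free even variables $\psi_a$ and odd variables $\chi_b$. Define a left $\Lambda$-linear map $\pi:\Lambda[\psi,\chi]\to\Lambda$ by $\pi(1)=1$ and
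\[
\pi(\psi_{a_1}\cdots\psi_{a_i}\,\chi_{b_1}\cdots\chi_{b_j})=
\begin{cases}X_{a_1b_1}\cdots X_{a_jb_j},&i=j,\\0,&i\ne j.\end{cases}
\]
The map is well defined, because by (\ref{main}) the product on the right is symmetric in the indices $a$ and antisymmetric in the indices $b$. It satisfies $\pi(\psi_a\chi_bF)=X_{ab}\,\pi(F)$ for every $F$.

Let $\mathcal I$ be the ideal generated by all the differences $X_{ab}-\psi_a\chi_b$ and all monomials of degree $n+1$ in $\psi$. The map $\pi$ vanishes on multiples of the differences by the last identity. It vanishes on multiples of these monomials because the degree in $\chi$ is at most $n$. Since $\pi$ is the identity on $\Lambda$, we have $\mathcal I\cap\Lambda=0$.

Thus {\it every solution of (\ref{main}) is a product $\psi\chi$ over the finite-dimensional supercommutative algebra $\Lambda[\psi,\chi]/\mathcal I$, which contains $\Lambda$.} The spinor $\psi$ in this construction is nilpotent, so it does not define a tetrad. The result shows, however, that the system of Paper I is complete: a polynomial identity valid for a product of two spinors with free components holds for every solution. The terms with $Y\ne0$ therefore cannot be excluded by adding further identities.

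\section{Conclusion}

We have reduced the bilinear identities for an odd aggregate of nonzero rank to the normal form (\ref{gen}), (\ref{lin}), for spinors with any number of components. All regular solutions are given by (\ref{reg}). For Majorana spinors the solution of maximal rank is (\ref{new}), and the solutions expressed through $S$ and $P$ alone are (\ref{second}). Both contain the solution of Paper II as a special case with zero spin tensor. The Dirac matrix variables are related by (\ref{dirac}), and the identities with derivatives are integrated by (\ref{dersol}).

For solutions of rank zero we have obtained only the factorization over an extended algebra, and no parametrization within $\Lambda$ itself. The mapping between the quantized models, also proposed in Paper II, has not been considered here.

\appendix
\section{Real spinors and the parameter representation of the tetrad}

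The construction below is the usual correspondence between a spinor dyad and a null tetrad \cite{np}, adapted to real four-component spinors. Put
\[
\Sigma_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\Sigma_1=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
\Sigma_2=\begin{pmatrix}-i&0\\0&-i\end{pmatrix},\quad
\Sigma_3=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
These matrices satisfy $\bar\Sigma_\mu\Sigma_\nu+\bar\Sigma_\nu\Sigma_\mu=-2g_{\mu\nu}$, where $g={\rm diag}(1,-1,-1,-1)$. To a real column $\psi$ and a real row $\chi$ we assign
\[
u(\psi)=(\psi_1-i\psi_2,\ \psi_3-i\psi_4),\qquad v=(\chi_1+i\chi_2,\ \chi_3+i\chi_4)^t .
\]
The real matrices $\Gamma_\mu$ and $J$ are defined by
\begin{equation}
u(\Gamma_\mu\psi)=\overline{u(\psi)}\;\Sigma_\mu,\qquad u(J\psi)=-i\,u(\psi).
\label{rep}
\end{equation}
Then $\{\Gamma_\mu,\Gamma_\nu\}=-2g_{\mu\nu}$, and $\bar\Sigma_3\Sigma_2\bar\Sigma_1\Sigma_0=i$ gives $J=\Gamma^0\Gamma^1\Gamma^2\Gamma^3$. Hence $\gamma_\mu=i\Gamma_\mu$ is a Majorana representation with $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3=iJ$. With the sign of the duality fixed as in (\ref{old}), we have ${}^{\ast}\Gamma_{\mu\nu}=-J\Gamma_{\mu\nu}$. Since $\chi\psi=\re(uv)$, we also have
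\begin{equation}
\chi\psi+i\,\chi J\psi=u(\psi)\,v .
\label{pair}
\end{equation}

In components, $\Gamma_0\psi=(-\psi_3,\psi_4,\psi_1,-\psi_2)^t$. For a real odd spinor, $\bar\theta=i\theta^t\Gamma_0$ and $\chi=-\hbar^{1/2}\theta^t\Gamma_0$. Therefore
\begin{equation}
\hbar\,\bar\theta\theta=i\,\chi\Gamma_0\chi^t=-2i\,(\chi_1\chi_3-\chi_2\chi_4)=-2i\re(v_1v_2).
\label{thth}
\end{equation}

To obtain (\ref{H}), note that
\[
x^\mu\Sigma_\mu\Sigma_0^{-1}=\begin{pmatrix}x^0+x^3&x^1+ix^2\\x^1-ix^2&x^0-x^3\end{pmatrix}.
\]
For $\det U=1$ we have $\Sigma_0U^{-1}\Sigma_0^{-1}=U^t$, so that $H_\mu\Sigma_0^{-1}=\bar U(\Sigma_\mu\Sigma_0^{-1})\bar U^\dagger$. This is the standard action of $SL(2,\mathbb C)$ by proper orthochronous Lorentz transformations. Formula (\ref{H}) holds by inspection for $U=1$ and $h^{(s)\mu}=\delta^\mu_s$. It therefore holds for any $U$, with the transformed tetrad.

The argument remains valid for even Grassmann-valued entries, and every tetrad arises in this way. Its body is lifted by the usual covering map. The remaining Lorentz transformation has unit body, so it is the exponential of a Lie algebra element with nilpotent coefficients. This element is lifted by the isomorphism of the two Lie algebras.

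Finally, the matrix $w=\dot UU^{-1}$ is traceless, and $\dot H_\mu=\bar wH_\mu-H_\mu w$. The first row of this equation reads
\[
\dot\alpha=(\bar w_{11}-w_{11})\,\alpha-\bar w_{12}\,l-w_{21}\,k,\qquad
\dot k=(\bar w_{11}+w_{11})\,k-\bar w_{12}\,\bar\alpha-w_{12}\,\alpha .
\]
Contraction with $k$, $l$ and $\bar\alpha$ gives $w_{12}=-\frac12\,k\cdot\dot{\bar\alpha}$, $w_{21}=-\frac12\,l\cdot\dot\alpha$ and $w_{11}=\frac14(l\cdot\dot k+\bar\alpha\cdot\dot\alpha)$, which is (\ref{w}).

\end{document}
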